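# A short proof of the Lember–Sova barrier theorem for Viterbi paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lember and Sova proved that the Viterbi path of a pairwise Markov model converges almost surely under general conditions. They did so by constructing barriers, which are blocks of observations that force the path through a fixed state. We give short, self-contained proofs of their two construction theorems under the original hypotheses. Their main construction needs a measurable family of exit blocks, with bounds uniform over a compact set. We replace this family by a single exit word, attached at a limit point. The resulting barrier set is open. In a separate complement we remove their assumption that the transition density is bounded.

## 1. Previous work and what is new

For hidden Markov models with finitely many states, Caliebe and Rösler [1] constructed infinite Viterbi paths under restrictive assumptions. Lember and Koloydenko [2] did so under much weaker assumptions, using barriers.

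Lember and Sova [3] extended the theory to pairwise Markov models. Their Theorem 2.1 is a deterministic criterion for a block to be a barrier. Their Theorem 3.1, which takes most of the work, constructs such blocks and shows that they occur infinitely often. The sequel [4] quotes this result from [3], and I know of no other proof of it. The deterministic criterion is related to rank-one theorems for max-plus matrix products [5, 6]. Those theorems assume irreducible matrices with a common digraph, which is not assumed here.

This paper proves both theorems of [3] in full. The new points are:

1. **One exit word suffices.** A barrier consists of an entry, a long centre and an exit. The centre must be long enough to pay for the exit, but the exit depends on where the centre ends. In [3] this circularity is resolved by constructing exits uniformly over a compact set. We construct one exit, at a limit point of the endpoints of longer and longer centres. By semicontinuity it serves infinitely many of them.
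2. **The barrier set is open.** This strengthens the conclusion and makes measurability and positivity immediate.
3. **Boundedness of the density is unnecessary** (Theorem 3). This complement is not used in the main proof.

The hypotheses and the three-part shape of a barrier come from [3]. So does the idea of rerouting a path through state 1, which goes back to [2]. The recurrence step is a standard martingale argument; compare [7, Theorem 9.1.3] and [3, Lemma A.1]. Beyond elementary topology and measure theory, the only result used without proof is Lévy's zero–one law.

## 2. Statements

### The model

Let $\mathcal X$ be a separable metric space with a $\sigma$-finite Borel measure $\mu$, and let $\mathcal Y=\{1,\dots,|\mathcal Y|\}$. A *pairwise Markov model* is a homogeneous Markov chain $Z_n=(X_n,Y_n)$, $n\ge1$, on $\mathcal X\times\mathcal Y$, with a transition density $q(z'\mid z)$ with respect to $\mu\times{}$counting measure. We write $P_z$ for its law given $Z_1=z$. We assume $|\mathcal Y|\ge2$; the trivial one-state case is treated at the end of Section 4.

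A point $(x,j)$ is *reachable* if, for every open $O\ni x$ and every $z$, there is $n\ge2$ with $P_z(Z_n\in O\times\{j\})>0$. The chain is *Harris recurrent* if it is $\psi$-irreducible, with $\psi\ne0$ its maximal irreducibility measure, and from every starting point it almost surely visits each set of positive $\psi$-measure infinitely often.

A *word* is a sequence $w=x_{1:n}\in\mathcal X^n$, of length $|w|=n\ge2$. Its matrix is
$$p_{ij}(w)=\max_{y_{1:n}:\ y_1=i,\ y_n=j}\ \prod_{k=2}^n q(x_k,y_k\mid x_{k-1},y_{k-1}).$$
If $u$ ends with the letter with which $v$ begins, then $uv$ denotes the two words glued along that letter, which is written once. Clearly
$$p_{ij}(uv)=\max_k p_{ik}(u)\,p_{kj}(v).\tag{1}$$
For sets of words, $AB$ is the set of all such gluings with $u\in A$ and $v\in B$. Replacing the maximum in the definition of $p_{ij}$ by a sum gives:

**(D)** Under $P_{(x_1,i)}$, the density of $(X_{2:n},Y_n)$ at $(x_{2:n},j)$ is at least $p_{ij}(x_{1:n})$, and is positive exactly when $p_{ij}(x_{1:n})>0$.

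### Barriers

Fix an initial density and observations $x_1,x_2,\dots$. A *Viterbi path* of $x_{1:n}$ is a sequence $y_{1:n}$ maximising the joint density of $(x_{1:n},y_{1:n})$. Let $d_t(k)$ be the largest joint density of $(x_{1:t},y_{1:t})$ with $y_t=k$. Time $t$ is a *1-node of order $r$* if
$$d_t(1)\,p_{1j}(x_{t:t+r})\ \ge\ d_t(k)\,p_{kj}(x_{t:t+r})\qquad\text{for all } j \text{ and all } k\ne1.\tag{2}$$
The node is *strong* if (2) is strict whenever its left side is positive. A word is a *(strong) 1-barrier of order $r$* if, whenever it occurs in an observation sequence and ends at time $m$, time $m-r$ is a (strong) 1-node of order $r$.

Let $W\subset\mathcal X^M$ and $N\ge2$. Cut each $w\in W$ at fixed positions $1<n_1<\dots<n_{2N+1}<M$, so that
$$w=w_0\,w_1\cdots w_{2N}\,w_{2N+1}.$$
We call $w_0$ the *entry* and $w_{2N+1}$ the *exit*. The following conditions are required of all $w\in W$, with common constants $\varepsilon>0$ and $0<\delta\le\Delta<\infty$.

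**A1.** For $1\le l\le 2N$ and all $i,j\ne1$,
$$p_{i1}(w_l)\le p_{11}(w_l),\qquad p_{1j}(w_l)\le p_{11}(w_l),\qquad p_{ij}(w_l)<(1-\varepsilon)\,p_{11}(w_l).$$

**A1′.** A1 holds, and either its first inequality is always strict or its second is always strict.

**A2.** The matrices of $w_0$ and $w_{2N+1}$ are nonzero and have entries at most $\Delta$. Every nonzero row $i$ of the first has $p_{i1}(w_0)\ge\delta$. Every nonzero column $j$ of the second has $p_{1j}(w_{2N+1})\ge\delta$.

**A3.** $(1-\varepsilon)^N\Delta<\delta$.

Note that A1 forces $\varepsilon<1$ and $p_{11}(w_l)>0$.

> **Theorem 1** ([3, Theorem 2.1]). Under A1, A2 and A3, every word of $W$ is a 1-barrier of order $M-n_{N+1}$. If A1′ also holds, these barriers are strong.

The hypotheses of the existence theorem are as follows.

**B1.** There are an open set $E$ of words of a common length and nonempty sets $I,J\subset\mathcal Y$ such that, for all $e\in E$,
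$$p_{ij}(e)>0\iff(i,j)\in I\times J.$$
Moreover, there is a reachable point $(x_E,i_E)$ such that $i_E\in I$ and some word of $E$ begins at $x_E$.

**B2.** There are $\varepsilon>0$, a set $U\subset\mathcal X$ and a compact set $K\subset\mathcal X$ with the following property. For every $N\ge2$ there is a nonempty open set $C_N$ of words of a common length, cut at fixed positions into $2N$ pieces satisfying A1′. The set of first letters of $C_N$ equals $U$, and its last letters lie in $K$. Moreover, $(x^*,1)$ is reachable for some $x^*\in U$.

> **Theorem 2** ([3, Theorem 3.1], with openness added). Suppose that $\mu$ gives positive measure to every nonempty open set, that $q$ is lower semicontinuous and bounded, and that B1 and B2 hold. Then there is a nonempty open set $W\subset\mathcal X^M$, for some $M$, satisfying A1′, A2 and A3. If $Z$ is Harris recurrent, then almost surely $X_{n:n+M-1}\in W$ for infinitely many $n$.

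## 3. Proof of Theorem 1

Suppose that $w\in W$ occurs starting at time $\tau$. Put $t=\tau+n_{N+1}-1$ and $r=M-n_{N+1}$. By (1), for any $k$ and $j$, the number $d_t(k)\,p_{kj}(x_{t:t+r})$ is the maximum of
$$d_\tau(s_0)\prod_{l=0}^{2N+1}p_{s_ls_{l+1}}(w_l)$$
over all state sequences $s_0,\dots,s_{2N+2}$ with $s_{N+1}=k$ and $s_{2N+2}=j$.

Let $k\neq1$. If the maximum is zero, there is nothing to prove. Otherwise take a maximiser. In $s_1,\dots,s_{2N+1}$, find the maximal run of states different from 1 that contains position $N+1$, and overwrite it with 1's. Consider the effect on the product of the factors $l=0,\dots,N$.

- If the run reaches position 1, the factor $l=0$ is multiplied by at least $\delta/\Delta$, by A2. Each of the other $N$ factors is multiplied by more than $(1-\varepsilon)^{-1}$, by A1. By A3 the product strictly increases.
- Otherwise the factor $l=0$ is unchanged, and each changed factor becomes $p_{11}(w_l)$, the largest entry of its matrix. So the product does not decrease. The first changed factor was $p_{1s}(w_l)$ with $s\ne1$, so the product strictly increases if the second inequality of A1 is strict.

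The same argument, read from right to left, applies to the factors $l=N+1,\dots,2N+1$, with the first inequality of A1 in place of the second. The new sequence has $s_{N+1}=1$ and still ends in $j$. This proves (2), with strict inequality under A1′. ∎

## 4. Proof of Theorem 2

Each $p_{ij}$ is lower semicontinuous, being a finite maximum of finite products of nonnegative lower semicontinuous functions. The first letters of an open set of words form an open set; in particular $U$ is open. Finally, (D) gives:

**(R)** If $(x,j)$ is reachable and $O\ni x$ is open, then for every $(x',i)$ there is a word $g$ that begins at $x'$, ends in $O$ and has $p_{ij}(g)>0$.

**Step 1: one entry and one exit.** Take $e\in E$ beginning at $x_E$, and take $j_0\in J$. By (R), there is a word $g$ from the last letter of $e$ to a point $a\in U$ with $p_{j_01}(g)>0$. By (1) and B1, the word $u=eg$ satisfies
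$$p_{i1}(u)>0\quad\text{for all } i\in I.$$

For each $N$ choose $c_N\in C_N$ beginning at $a$, and let $b_N\in K$ be its last letter. Some subsequence of $(b_N)$ converges to a point $b$.

By (R), there is a word $g'$ from $b$ to the first letter of some $e'\in E$ with $p_{1i_E}(g')>0$. The word $v=g'e'$ satisfies
$$p_{1j}(v)>0\quad\text{for all } j\in J.$$

**Step 2: pass to neighbourhoods.** Let $\delta\in(0,1)$ be smaller than the finitely many positive numbers just displayed, and put
$$L=\{w\in\mathcal X^{|u|}:\ w\text{ begins with a word of }E,\ \ p_{i1}(w)>\delta\text{ for all }i\in I\},$$
$$R=\{w\in\mathcal X^{|v|}:\ w\text{ ends with a word of }E,\ \ p_{1j}(w)>\delta\text{ for all }j\in J\}.$$
These are open neighbourhoods of $u$ and $v$. By (1) and B1, rows outside $I$ vanish on $L$, and columns outside $J$ vanish on $R$. Hence entries from $L$ and exits from $R$ satisfy A2 with $\Delta=\max(1,\sup q)^{|u|+|v|}$. Neither $\delta$ nor $\Delta$ depends on $N$.

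Let $v_N$ be $v$ with its first letter $b$ replaced by $b_N$. Since $R$ is open, $v_N\in R$ for infinitely many $N$. Fix such an $N$ large enough for A3. Then
$$W=L\,C_N\,R$$
satisfies A1′, A2 and A3, and contains $u\,c_N\,v_N$. It is open, being defined by open conditions on three segments of a word. Let $M$ be the length of its words.

**Step 3: recurrence.** Let $H_k$ be the event that $X_{n:n+M-1}\in W$ for some $n\ge k$, and put $h_W(z)=P_z(H_1)$.

By (1), every $w\in W$ has $p_{i_Ej_0}(w)\ge\delta^2\prod_{l=1}^{2N}p_{11}(w_l)>0$. The first letters of $W$ form an open set $O\ni x_E$. For $x\in O$, the set $\{x_{2:M}:(x,x_{2:M})\in W\}$ is nonempty and open, so it has positive $\mu^{M-1}$-measure. By (D), $h_W>0$ on $O\times\{i_E\}$. Since $(x_E,i_E)$ is reachable, $h_W>0$ everywhere.

Now let $Z$ be Harris recurrent. Since $\psi\{h_W>0\}>0$, there is $\eta>0$ with $\psi\{h_W\ge\eta\}>0$. Thus almost surely $h_W(Z_n)\ge\eta$ for infinitely many $n$. For $n\ge k$, the Markov property gives
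$$P(H_k\mid Z_1,\dots,Z_n)\ \ge\ P(H_n\mid Z_1,\dots,Z_n)=h_W(Z_n).$$
By Lévy's zero–one law, the left side converges almost surely to the indicator of $H_k$. Hence $P(H_k)=1$ for every $k$. ∎

*The one-state case.* If $|\mathcal Y|=1$, then (2) and A1′ are vacuous. Take $\varepsilon=1$ and $N=2$. Let $W$ consist of the seven-letter words whose six transitions all have density greater than $\delta$, with $\delta>0$ so small that one such word begins at $x_E$. This set is open and satisfies A2 and A3, and Step 3 applies to it.

## 5. Two complements

### The infinite Viterbi path

For completeness we recall from [3] how the two theorems give convergence.

> **Corollary.** Under the hypotheses of Theorem 2, including Harris recurrence, almost surely each coordinate of the lexicographically first Viterbi path of $X_{1:n}$ is eventually constant as $n\to\infty$.

*Proof.* Almost surely the true path has positive joint density for every $n$, so every Viterbi path does too. By Theorems 1 and 2, almost surely there are arbitrarily large strong 1-nodes $t$ of a fixed order $r$.

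Let $n\ge t+r$. If a Viterbi path had $y_t=k\ne1$, then (2) would be strict for $j=y_{t+r}$, and the path could be improved on $[1,t+r]$. So the Viterbi paths are exactly the gluings of a best path on $[1,t]$ ending in state 1 with a best continuation from that state. The first $t$ states of the lexicographically first one therefore do not depend on $n$. ∎

### Unbounded densities

> **Theorem 3.** Theorem 2 remains true without the assumption that $q$ is bounded, with "Borel" in place of "open" in its conclusion.

*Proof.* Densities integrate to 1, so (D) and Markov's inequality give, for every $x$, $n$ and $\Delta>0$,
$$\mu^{n-1}\Big\{x_{2:n}:\ \max_{i,j}p_{ij}(x,x_{2:n})>\Delta\Big\}\le|\mathcal Y|/\Delta.\tag{3}$$

Construct $L$ as in Steps 1 and 2. In the same way construct an exit set $R_b$ for every $b\in K$, each with its own $\delta$. These constructions do not use boundedness. Shrink the sets to nonempty open products $L=O\times T$ and $R_b=O_b\times T_b$, where $O\ni x_E$ and $O_b\ni b$ are the sets of first letters, and all words of $L$ end in $U$. Finitely many $O_b$, say those with $b\in F$, cover $K$. Let $\delta$ be the least of the constants for $L$ and these $R_b$.

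Choose $\Delta\ge\delta$ so that $|\mathcal Y|/\Delta$ is less than the measures of $T$ and of all $T_b$, $b\in F$. Delete from $L$ and these $R_b$ every word having some $p_{ij}>\Delta$. By (3), each first letter keeps a set of continuations of positive measure. Fix $N$ satisfying A3. The Borel sets $W_b=L\,C_N\,R_b$, $b\in F$, all satisfy A1′, A2 and A3.

By (D), each of the following has positive probability:

- from any point of $O\times\{i_E\}$, observing a word of $L$ and arriving in $U\times\{1\}$;
- from any point of $U\times\{1\}$, observing a word of $C_N$ and arriving in $K\times\{1\}$;
- from any point of $K\times\{1\}$, observing a word of some $R_b$, $b\in F$.

By the Markov property and reachability, $\sum_{b\in F}h_{W_b}>0$ everywhere. So some $W_b$ is nonempty. If $Z$ is Harris recurrent, some $b\in F$ has $\psi\{h_{W_b}>0\}>0$, and the last paragraph of Step 3 applies to this $W_b$. ∎

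## 6. Comparison with the original proof

Numbering follows the arXiv version of [3].

| Task | In [3] | In Sections 3 and 4 |
|---|---|---|
| Barrier criterion | Two one-sided inequalities, a second pass for strictness, and Proposition 2.1 | One overwriting of a run |
| Lower bound for the entry | $E$ is first shrunk to obtain a uniform bound, which is carried through the construction | $\delta$ is read off from two fixed words |
| Exit bound independent of $N$ | An exit set and a length for every $x\in K$, using Fatou's lemma, a finite subcover, optimisation over words and lengths, and minimisation of the optimal value over $K$ | One convergent subsequence and one exit word |
| A common length | Partition by exit length and selection of a part of positive measure | Automatic |
| Measurability and positive measure | Measurability of the union of the exit sets, then Fubini's theorem | $W$ is open and nonempty |
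| Recurrence | Lemma 2.1, Proposition 2.2, Lemma A.1, and the identification of reachable points with the support of $\psi$ | $h_W>0$, then Lévy's law |
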